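\documentclass[11pt,letterpaper,abstracton]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\title{Multicolour Ramsey numbers of oriented~graphs are governed by trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite family $\F$ of connected oriented graphs, consider the largest
tournament whose arcs can be coloured with $k$ colours so that no member
of~$\F$ admits a homomorphism to a colour class. We determine the
exponential growth rate of its order for every~$\F$. The rate is infinite
if no member of~$\F$ maps to a tree. Otherwise it is the Shannon capacity
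of the dual of the trees to which members of~$\F$ map; for transitive
tournaments it is the Sperner capacity of the same dual. We also determine,
for every acyclic oriented graph, whether its $k$-colour Ramsey number is
polynomial, exponential or superexponential in~$k$. Finally, we give an
application to subdigraphs of large chromatic number.
\end{abstract}

\section{Introduction}

A \emph{$k$-colouring} of a digraph is a partition of its arcs into $k$
spanning subdigraphs, the \emph{colour classes}, some of which may have no
arcs. The \emph{Ramsey number} $R_k(F)$ of an acyclic oriented graph~$F$ is
the least~$N$ such that every $k$-colouring of every tournament on $N$
vertices has a copy of~$F$ in some colour class. There is also a version
for homomorphisms. Given a family~$\F$, call a digraph \emph{$\F$-free} if
no member of~$\F$ admits a homomorphism to it, and call a colouring
$\F$-free if all its classes are. Let $t_k(\F)$ be the supremum of the
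orders of the tournaments that have an $\F$-free $k$-colouring, and let
$\rho_k(\F)$ be the same supremum over transitive tournaments. We keep $F$
and~$\F$ fixed and let $k$ grow.

For undirected graphs, the subject starts with Schur's theorem and with
Erd\H{o}s's question whether the $k$-colour Ramsey number of the triangle is
at most exponential in~$k$. By Erd\H{o}s, McEliece and Taylor~\cite{EMT},
this is a question about Shannon capacity. It was recently answered in the
negative by OpenAI~\cite{OpenAI}, and Steiner~\cite{SteOdd,SteLoc} extended
the answer to all odd cycles. Thus the Ramsey numbers of bipartite graphs
are at most polynomial, and all others are superexponential.

For oriented graphs, exponential growth does occur: the directed path with
$h$ arcs has Ramsey number $h^k+1$ (see~\cite{Chv,GyaLeh}). So Erd\H{o}s's
question becomes two questions. For which oriented graphs is the growth
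exponential, and what is then the base? Odd cycles do not account for the
answer. We will see that the Ramsey numbers of the three acyclic
orientations of the $4$-cycle are $k^{\Theta(1)}$, $2^{\Theta(k)}$ and
$k^{\Theta(k)}$.

Our main result is Theorem~\ref{thm:main}. It gives the limits of
$t_k(\F)^{1/k}$ and $\rho_k(\F)^{1/k}$ for every finite family~$\F$ of
connected oriented graphs. They are infinite if no member of~$\F$ maps to a
tree, and otherwise they are the Shannon and the Sperner capacity of one
finite digraph that can be constructed from~$\F$. In
Theorem~\ref{thm:tri} we sort all the Ramsey numbers $R_k(F)$ into three
types of growth. In particular, $R_k(F)$ is at most exponential if and only
if $F$ maps to a directed path. A trichotomy in the same spirit for
$3$-uniform hypergraphs is due to Brada\v{c}, Fox and Sudakov~\cite{BFS}.

The lower bounds owe much to the undirected results. The colouring of
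Section~\ref{sec:tri} is that of~\cite{OpenAI}, with cruder parameters.
Steiner iterates a modification of it, by induction on the length of the
excluded odd cycles. We claim no novelty for the idea of iterating, nor for
the superexponential growth when $F$ is not bipartite. What we add is that
an iteration can be started from an arbitrary coloured tournament or
complete digraph, that it costs almost nothing in the growth rate, and that
it forces homomorphisms from small digraphs to factor through trees. This
is exactly what is needed to meet the upper bound supplied by homomorphism
duality.

\section{Duals and capacities}\label{sec:dual}

All digraphs are finite. We write $G\to H$ if there is a
\emph{homomorphism} of $G$ to~$H$, that is, a map of vertices which sends
arcs to arcs. An \emph{oriented graph} has no loops and no pairs of
opposite arcs. Walks, cycles, trees, connectedness and the chromatic
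number~$\chi$ refer to the underlying simple graph, unless we say
``directed''. We write $[N]=\{1,\dots,N\}$, and $K_N$ is the \emph{complete
digraph}, which has an arc for every ordered pair of distinct vertices.
Logarithms are to the base~$2$.

Throughout, $\F$ is a nonempty finite family of connected oriented graphs,
each with at least one arc, and $n(\F)$ is the largest order of a member.

\begin{defi}
The set $\T(\F)$ consists of the oriented trees $T$ with at most $n(\F)$
vertices such that $F\to T$ for some $F\in\F$.
\end{defi}

The image of a connected digraph in a tree is a tree. Hence $\T(\F)$ is
empty if and only if no member of $\F$ maps to any tree.

\begin{theorem}[Kom\'arek~\cite{Kom}, Ne\v{s}et\v{r}il and
Tardif~\cite{NesTar}]\label{thm:dual}
For every nonempty finite set $\T$ of oriented trees there is a
digraph~$D$, called a \emph{dual} of~$\T$, such that a digraph $G$ is
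$\T$-free if and only if $G\to D$.
\end{theorem}

The dual of a single tree is given by an explicit construction, and for
several trees one takes the categorical product of their duals. Note that
$D$ itself is $\T$-free. Since every tree maps to a loop and to a pair of
opposite arcs, $D$ is an oriented graph.

\begin{defi}
A set $C\subseteq V(D)^k$ is a \emph{Shannon code} for $D$ if for any
distinct $x,y\in C$ there is a~$j$ such that $x_j$ and $y_j$ are joined by
an arc. It is a \emph{Sperner code} if for every ordered pair $(x,y)$ of
distinct elements there is a~$j$ such that $(x_j,y_j)$ is an arc. The
\emph{Shannon capacity} $\Theta(D)$ and the \emph{Sperner capacity}
$\Sigma(D)$ are the suprema of $|C|^{1/k}$ over all $k$ and all codes of the
respective kind.
\end{defi}

Sperner capacity was introduced by Gargano, K\"orner and
Vaccaro~\cite{GKV}. Codes can be concatenated, so by Fekete's lemma both
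suprema are limits as $k\to\infty$. Clearly
$\Sigma(D)\le\Theta(D)\le\chi(D)$. Duals and capacities together give upper
bounds.

\begin{prop}\label{prop:upper}
Suppose that $\T(\F)$ is nonempty and has dual~$D$. Then
$t_k(\F)\le\Theta(D)^k$ and $\rho_k(\F)\le\Sigma(D)^k$ for every~$k$.
\end{prop}

\begin{proof}
Let $G_1,\dots,G_k$ be the classes of an $\F$-free colouring of a
tournament on~$[N]$. Each $G_j$ is $\T(\F)$-free, so there is a
homomorphism $\phi_j:G_j\to D$. The words
$w(v)=(\phi_1(v),\dots,\phi_k(v))$ are distinct and form a Shannon code,
whence $N\le\Theta(D)^k$.

Now let the tournament be transitive, with arcs $(u,v)$ for $u<v$. We use a
standard argument. Among the sequences in $[N]^r$, at least $N^{r-1}/r$
have the same sum. Of any two distinct such sequences, each is smaller than
the other in some position. Replacing every entry $v$ by $w(v)$ therefore
gives a Sperner code of length~$kr$. Thus $N^{r-1}/r\le\Sigma(D)^{kr}$, and
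we let $r\to\infty$.
\end{proof}

These bounds use nothing about $\F$ except the trees to which its members
map. Nevertheless they have the right base. Before proving this in
Section~\ref{sec:main}, we look at three examples. The first shows where
the difficulty lies, and the other two introduce the construction.

\section{Example: A path and a pentagon}\label{sec:pent}

Let $Z$ be the oriented path
$0\to1\to2\leftarrow3\to4\to5$. Call a vertex \emph{early} if a directed
walk with two arcs starts there, and \emph{late} if such a walk ends there.
Then $Z\to G$ if and only if $G$ has an arc from an early vertex to a late
one. Let $A$ be the pentagon with the arcs
\[ a\to b,\quad b\to c,\quad d\to c,\quad d\to e,\quad a\to e. \]

\begin{prop}
The pentagon $A$ is a dual of $\{Z\}$, and
$\Sigma(A)=\Theta(A)=\sqrt5$.
\end{prop}

\begin{proof}
The only early vertex of $A$ is $a$ and the only late one is~$c$, so $Z$
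does not map to~$A$. Conversely, suppose that $Z$ does not map to~$G$. Then
$G$ has no directed walk with three arcs, so early vertices are sources and
late vertices are sinks. Map the early vertices to~$a$, the late ones
to~$c$, and those with both incoming and outgoing arcs to~$b$. Map the
remaining vertices to~$d$ if they have an outgoing arc, and to~$e$
otherwise. This is a homomorphism.

The transitive tournament on $[5]$ is the union of the two copies of~$A$
with arc sets $\{12,24,34,35,15\}$ and $\{14,45,25,23,13\}$. Hence
$\Sigma(A)^2\ge5$ by Proposition~\ref{prop:upper}. Finally,
$\Theta(A)=\sqrt5$ by Lov\'asz's theorem~\cite{Lov}.
\end{proof}

The value of $\Sigma(A)$ is known from~\cite{GGKS}. Now let $\F_g$ consist
of $Z$ and all orientations of odd cycles of length at most~$g$. Odd cycles
do not map to trees, so $A$ is also a dual of $\T(\F_g)$. But for $g\ge5$
it is not $\F_g$-free, and codes for~$A$ need no longer give admissible
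colourings. If we excluded all odd cycles, the colour classes would be
bipartite and we could colour only $2^k$ vertices. Still,
Theorem~\ref{thm:main} will show that $\rho_k(\F_g)^{1/k}\to\sqrt5$ for
every~$g$.

\section{Example: The triangle-free colouring}\label{sec:tri}

We present the colouring of~\cite{OpenAI} in a form that says something
about cycles of every length. Its basic ingredient is a winning strategy
for the hat guessing game on a complete bipartite graph. Such strategies
were found by Butler, Hajiaghayi, Kleinberg and Leighton~\cite{BHKL}. The
proof below follows Alon, Ben-Eliezer, Shangguan and Tamo~\cite{ABST}.

\begin{lemma}\label{lem:hat}
Let $N\ge2$ and $s=N^5$. There are maps $f,g:[N]^s\to[N]^s$ such that for
all $a,b\in[N]^s$ there is a~$j$ with $a_j=f(b)_j$ or $b_j=g(a)_j$.
\end{lemma}

\begin{proof}
Put $r=N^2$ and call the elements of $[N]^r$ \emph{keys}. For each key~$z$,
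choose $\phi(z)\in[N]^s$ uniformly and independently. Given a set $X$ of
$r$ keys and an index~$j$, the probability that
$\{\phi(z)_j:z\in X\}\ne[N]$ is at most $N(1-1/N)^r\le Ne^{-N}\le1/2$.
There are at most $N^{r^2}<2^s$ such sets~$X$. So we can fix $\phi$ such
that for every~$X$ there is a~$j$ with $\{\phi(z)_j:z\in X\}=[N]$.

Let $f(b)=\phi(b_1,\dots,b_r)$. Given $a$, list as $z^1,\dots,z^q$ the keys
$z$ for which $\phi(z)$ differs from~$a$ in every position. By the choice
of~$\phi$ we have $q<r$. Put $g(a)_j=z^j_j$ for $j\le q$, and define the
other entries arbitrarily. If $f(b)$ differs from $a$ in every position,
then $(b_1,\dots,b_r)=z^j$ for some $j\le q$, and so $b_j=g(a)_j$.
\end{proof}

\begin{prop}\label{prop:code}
Let $N\ge2$ and $m=16N^7$. There are a set $C\subseteq[N]^m$ with
$|C|\ge(N/6)^m$ and a map $\gamma$ from the unordered pairs of elements
of~$C$ to~$[m]$ such that for every $c\in[m]$:
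\begin{itemize}
\item[(a)] if $\gamma(xy)=c$, then $x_c\ne y_c$;
\item[(b)] every cycle formed by pairs with $\gamma$-value $c$ has two
distinct vertices $y,y'$ with $y_c=y'_c$.
\end{itemize}
\end{prop}

\begin{proof}
Let $s,f,g$ be as in Lemma~\ref{lem:hat}, and put $t=16N^6$, so that
$m=Nt$. Since $\log m=4+7\log N\le8N$, we have $m^{2s}\le2^t$.

\paragraph{The words.}
For every $U\subseteq[m]$ of size $jt$, where $2\le j\le N$, fix a maximal
family $\cS(U)$ of $t$-subsets of~$U$ such that $|S\setminus S'|\ge s$ for
any two distinct members. For a given~$S$, at most
$\sum_{i<s}m^{2i}\le m^{2s}$ of the $t$-subsets $S'$ satisfy
$|S\setminus S'|<s$. By maximality,
\[ |\cS(U)|\ge\binom{jt}{t}m^{-2s}\ge(j/2)^t. \]
For $x\in[N]^m$, let $S_i(x)=\{c:x_c=i\}$, and call
$x|i=(S_1(x),\dots,S_i(x))$ the \emph{$i$-th prefix} of~$x$. Let $C$
consist of the words $x$ such that
\[ S_i(x)\in\cS\bigl([m]\setminus(S_1(x)\cup\dots\cup S_{i-1}(x))\bigr)
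\qquad\text{for } i=1,\dots,N-1. \]
Then $|C|\ge\prod_{j=2}^N(j/2)^t\ge(N!/2^N)^t\ge(N/(2e))^m\ge(N/6)^m$.

\paragraph{The map $\gamma$.}
Two distinct words of $C$ \emph{split at} $i$ if $i$ is the least index at
which their prefixes differ; note that $i<N$. Consider an unordered pair of
$i$-th prefixes which differ only in their last sets. Once and for all,
name one of them $P$ and the other~$Q$. Let $S$ and $S'$ be their
respective last sets, and fix distinct elements
\[ \alpha_1,\dots,\alpha_s\in S'\setminus S,\qquad
   \beta_1,\dots,\beta_s\in S\setminus S'. \]
Given $x,y\in C$ with $x|i=P$ and $y|i=Q$, apply Lemma~\ref{lem:hat} to
$a=(x_{\alpha_1},\dots,x_{\alpha_s})$ and
$b=(y_{\beta_1},\dots,y_{\beta_s})$. If $a_j=f(b)_j$ for some~$j$, choose
such a~$j$ and put $\gamma(xy)=\alpha_j$. Otherwise choose $j$ with
$b_j=g(a)_j$ and put $\gamma(xy)=\beta_j$.

In the first case $y_{\alpha_j}=i<x_{\alpha_j}$, and
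$x_{\alpha_j}=f(b)_j$ can be computed from $y$, $P$ and~$\alpha_j$. The
second case is symmetric. This proves~(a), and it shows that whenever
$\gamma(xy)=c$ and $x_c<y_c$,
\begin{equation}\label{eq:guess}
\text{$x$ and $y$ split at $i=x_c$, and $y_c$ is determined by $x$, $c$
and $y|i$.}
\end{equation}

\paragraph{The cycles.}
Take a cycle as in~(b), and a vertex $x$ on it for which $i=x_c$ is least.
We may assume that every other vertex $z$ has $z_c>i$. By~\eqref{eq:guess},
the ends of each edge of the cycle not containing~$x$ split at an index
greater than~$i$. Hence all the vertices other than $x$ have the same
$i$-th prefix. In particular, this holds for the two neighbours $y,y'$
of~$x$, and \eqref{eq:guess} gives $y_c=y'_c$.
\end{proof}

For a triangle, (a) and (b) contradict each other. So $\gamma$ is an
$m$-colouring without monochromatic triangles of a complete graph on
$m^{\Omega(m)}$ vertices, which is the result of~\cite{OpenAI}.

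\section{Example: Monotone cycles}\label{sec:mon}

For $n\ge3$, the \emph{monotone cycle} $M_n$ consists of the directed path
$1\to2\to\dots\to n$ and the arc $1\to n$. An acyclic digraph contains no
monotone cycle precisely when it is the Hasse diagram of a partial order.

\begin{prop}\label{prop:mon}
There is a $k$-colouring of a complete digraph on $k^{(1/14-o(1))k}$
vertices whose classes are acyclic and admit no homomorphism from any
monotone cycle. Hence $R_k(F)=k^{\Theta(k)}$ for every acyclic oriented
graph $F$ that contains a monotone cycle.
\end{prop}

\begin{proof}
Let $N$ be the largest integer with $32N^7\le k$, and take $m,C,\gamma$
from Proposition~\ref{prop:code}. Then $2m\le k$ and
$|C|\ge k^{(1/14-o(1))k}$. If $\gamma(xy)=c$, give the arc $(x,y)$ the
colour $(c,+)$ if $x_c<y_c$, and the colour $(c,-)$ if $x_c>y_c$. The
$c$-th letter is strictly monotone along any directed walk in either of
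these colours. So the classes are acyclic, and the image of $M_n$ in a
class would be a cycle contradicting~(b).

This gives the lower bound on $R_k(F)$. If $F$ is any acyclic oriented
graph on $n$ vertices, then it is contained in the transitive tournament on
$n$ vertices, and so in every tournament on $2^{n-1}$ vertices. The usual
bound in Ramsey's theorem now gives, for $k\ge2$,
\begin{equation}\label{eq:fact}
R_k(F)\le k^{2^{n-1}k}. \qedhere
\end{equation}
\end{proof}

In this proof, the sign in the colour of $(x,y)$ is the colour of
$(x_c,y_c)$ in the $2$-colouring of $K_N$ by two opposite transitive
tournaments. We call that the \emph{order colouring} of~$K_N$. In the next
section we put an arbitrary colouring in its place, and repeat.

\section{The growth rate for a finite family}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\F$ be a nonempty finite family of connected oriented graphs, each
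with at least one arc.
\begin{itemize}
\item[(1)] If $\T(\F)$ is nonempty and has dual $D$, then
\[ \lim_{k\to\infty}t_k(\F)^{1/k}=\Theta(D)
\qquad\text{and}\qquad
\lim_{k\to\infty}\rho_k(\F)^{1/k}=\Sigma(D). \]
\item[(2)] If $\T(\F)$ is empty, then both limits are infinite.
\end{itemize}
The lower bounds on $\rho_k(\F)$ are realised by $\F$-free colourings of
complete digraphs.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper}, only the lower bounds remain. A
\emph{host} will be a tournament or a complete digraph, together with a
colouring whose classes are oriented graphs. If it has $N$ vertices and $k$
colours, its \emph{rate} is $N^{1/k}$.

\paragraph{The powers of a host.}
Let $H$ be a host with $k$ colours and rate at least $b\ge1$. Define a host
on $V(H)^r$ as follows. If $x$ and $y$ first differ in position~$i$, then
$(x,y)$ is an arc of colour $(i,j)$ precisely when $(x_i,y_i)$ is an arc of
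colour~$j$ in~$H$. The new host is a tournament or a complete digraph
according as $H$ is, and each of its classes maps to a class of~$H$. Thus
for every $K\ge k$ we get a $K$-colouring on at least
\begin{equation}\label{eq:power}
b^{\,k\lfloor K/k\rfloor}\ge\max\{b^{K-k},\,b^{K/2}\}
\end{equation}
vertices, which is $\F$-free if the colouring of $H$ is. So it suffices to
find $\F$-free hosts whose rates approach the stated limits.

\paragraph{The lift of a host.}
Let $H$ be a host on $[N]$ with classes $G_1,\dots,G_k$, and take
$m,C,\gamma$ from Proposition~\ref{prop:code}. The \emph{lift} $H'$ has
vertex set~$C$ and $mk$ colours. For distinct $x,y\in C$ with
$\gamma(xy)=c$, the pair $(x,y)$ is an arc of $H'$ of colour $(c,j)$
precisely when $(x_c,y_c)$ is an arc of~$G_j$.

By property~(a), the lift of a tournament is a tournament and the lift of a
complete digraph is complete. The map $x\mapsto x_c$ is a homomorphism of
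the class of colour $(c,j)$ to~$G_j$, which we call the \emph{projection}
of that class. In particular, the classes of $H'$ are oriented graphs, so
$H'$ is a host. By property~(b),
\begin{equation}\label{eq:pinch}
\text{no projection is injective on a cycle of its colour class.}
\end{equation}

Now start from a host $H_0$ with $N_0>36$ vertices and $k_0$ colours, and
let $H_{i+1}$ be the lift of~$H_i$. The numbers $N_i$ of vertices and $k_i$
of colours satisfy
\begin{equation}\label{eq:rec}
k_{i+1}=m_ik_i,\qquad (N_i/6)^{m_i}\le N_{i+1}\le N_i^{m_i},
\qquad\text{where } m_i=16N_i^7.
\end{equation}
In particular the $N_i$ increase.

\begin{claim}\label{cl:rate}
Every $H_p$ has rate at least $(N_0/36)^{1/k_0}$.
\end{claim}

\begin{proof}
By~\eqref{eq:rec}, $N_{i+1}^{1/k_{i+1}}\ge6^{-1/k_i}N_i^{1/k_i}$. Since
$k_{i+1}\ge2k_i$, we have $\sum_i1/k_i\le2/k_0$.
\end{proof}

\begin{claim}\label{cl:tree}
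Suppose that a connected oriented graph $F$ with at most $p$ vertices maps
to a colour class of~$H_p$. Then there are a tree $T$ with at most $p$
vertices and a colour class $G$ of~$H_0$ such that $F\to T\to G$.
\end{claim}

\begin{proof}
Let $F_p$ be the image of $F$, formed by the images of its vertices and
arcs. For $i=p,\dots,1$, let $F_{i-1}$ be the image of $F_i$ under the
projection. Each $F_i$ is a connected subdigraph of a colour class
of~$H_i$, it has at most $p$ vertices, and $F\to F_i\to F_0$. If $i\ge1$ and
$F_i$ is not a tree, then it contains a cycle, so by~\eqref{eq:pinch}
$F_{i-1}$ has fewer vertices than~$F_i$. As $F_0$ is nonempty, this cannot
happen $p$ times. Hence some $F_i$ is a tree.
\end{proof}

\paragraph{The initial host.}
Put $p=n(\F)$. By Claim~\ref{cl:tree}, if the colouring of $H_0$ is
$\T(\F)$-free, then the colouring of $H_p$ is $\F$-free. By
Claim~\ref{cl:rate}, if $b>1$ and $N_0>36b^{k_0}$, then $H_p$ has rate
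greater than~$b$.

For~(2), let $b>1$ be arbitrary and let $H_0$ be the order colouring of
$K_{N_0}$ with $N_0>36b^2$. It is vacuously $\T(\F)$-free. So $H_p$ is an
$\F$-free complete digraph of rate greater than~$b$. A complete digraph
contains a spanning transitive tournament, and $t_k(\F)\ge\rho_k(\F)$, so
both limits are infinite.

For~(1), there is nothing to prove about a capacity that equals~$1$. Let
$1<b<\Sigma(D)$. For large $k_0$ there is a Sperner code for $D$ of length
$k_0$ and size $N_0>36b^{k_0}$. Let $H_0$ be the complete digraph on this
code, in which each arc $(x,y)$ gets a colour $j$ such that $(x_j,y_j)$ is
an arc of~$D$. All its classes map to~$D$, so they are $\T(\F)$-free
oriented graphs. Hence $\liminf\rho_k(\F)^{1/k}\ge b$.

If $1<b<\Theta(D)$, start instead from a Shannon code. For each pair of its
words, choose an order $(x,y)$ and a colour~$j$ such that $(x_j,y_j)$ is an
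arc of~$D$. Now $H_0$ and $H_p$ are tournaments, and
$\liminf t_k(\F)^{1/k}\ge b$.
\end{proof}

\section{Polynomial, exponential and superexponential growth}

We return to copies of a single oriented graph. The \emph{net length} of a
walk in an oriented graph is the number of its forward steps minus the
number of its backward steps; homomorphisms preserve it. A closed walk is
\emph{unbalanced} if its net length is not zero. A shortest unbalanced
closed walk is a cycle, because a closed walk with a repeated vertex splits
into two shorter ones. An oriented graph is \emph{balanced} if it has no
unbalanced cycle. Equivalently, it maps to a directed path, as one sees by
measuring net lengths from a root in each component. Thus the balanced
graphs are exactly those that map to trees. We write $\log^{(i)}$ for the
$i$-fold iterated logarithm, with $\log^{(0)}k=k$.

\begin{theorem}\label{thm:tri}
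Let $F$ be an acyclic oriented graph with at least two arcs.
\begin{itemize}
\item[(1)] If $F$ has no directed path with two arcs, then
$R_k(F)=k^{\Theta(1)}$.
\item[(2)] If $F$ has such a path and is balanced, then
$R_k(F)=2^{\Theta(k)}$.
\item[(3)] If $F$ has an unbalanced cycle of length at most $2p+2$, then
for all large~$k$,
\[ \bigl(\log^{(p-1)}k\bigr)^{k/40}<R_k(F)\le k^{O(k)}. \]
\end{itemize}
\end{theorem}

\begin{proof}
(1) and (2). Giving all arcs different colours shows that
$R_k(F)=\Omega(\sqrt k)$. The $k$-th power of a single arc is a tournament
on $2^k$ vertices with no monochromatic directed path of two arcs. This
gives the lower bounds.

The upper bounds follow by supersaturation, as in Erd\H{o}s~\cite{Erd}. Let
$F$ have $n$ vertices and map to the directed path with $h$ arcs; in
case~(1) we take $h=1$. Put $M=h^k+1$. Every $k$-coloured tournament on $M$
vertices has a monochromatic directed path with $h$
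arcs~\cite{Chv,GyaLeh}. By averaging over $M$-subsets, a $k$-coloured
tournament on $N\ge M$ vertices has at least
$\binom{N}{h+1}/\binom{M}{h+1}\ge(N/M)^{h+1}$ such paths. So in some colour
they form a set $E\subseteq[N]^{h+1}$ of density at least
$\delta=1/(kM^{h+1})$.

Choose vertices $v_{i,j}$ for $0\le i\le h$ and $j\in[n]$ uniformly and
independently. By $h+1$ applications of Jensen's inequality, all the tuples
$(v_{0,j_0},\dots,v_{h,j_h})$ lie in~$E$ with probability at least
$\delta^{n^{h+1}}$. Two of the chosen vertices coincide with probability at
most $n^2(h+1)^2/N$. Hence if $N>n^2(h+1)^2\delta^{-n^{h+1}}$, we find
disjoint $n$-sets $V_0,\dots,V_h$ such that all pairs in each
$V_i\times V_{i+1}$ are arcs of the chosen colour. They contain a copy
of~$F$. This bound on $N$ is polynomial in $k$ if $h=1$, and exponential in
general.

(3) The upper bound is~\eqref{eq:fact}. Let $H_0$ be the order colouring of
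$K_{N_0}$ with $N_0>36$, and let $H_1,H_2,\dots$ be its successive lifts.
We show by induction that the classes of $H_i$ have no unbalanced closed
walk of length at most $2i+2$. For $i=0$ this holds because they are
oriented graphs. For $i\ge1$, take a shortest unbalanced closed walk in a
class of~$H_i$. It is a cycle, say of length~$\ell$.
By~\eqref{eq:pinch}, its projection splits into two closed walks. Both have
length at least~$2$ since there are no loops, and one is unbalanced. By
induction $\ell-2>2i$, as required. In particular, $F$ does not map to any
class of~$H_p$.

Let $N_0\to\infty$ with $p$ fixed. By~\eqref{eq:rec} we have
$k_p\le2(16N_{p-1}^7)^p$ and $\log N_{i+1}\le N_i^8$, so that
$\log^{(p-1)}k_p=O(N_0^8)$. Given a large $k$, take
$N_0=\lfloor(\log^{(p-1)}k)^{1/9}\rfloor$; then $k_p\le k$. By
Claim~\ref{cl:rate} and~\eqref{eq:power}, a power of $H_p$ has at most $k$
colours and at least $(N_0/36)^{k/4}\ge(\log^{(p-1)}k)^{k/40}$ vertices.
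\end{proof}

All the lower bounds above hold in transitive tournaments. Two matters are
left open. In case~(2), we do not determine the base for copies of~$F$;
Theorem~\ref{thm:main} determines it for homomorphic images. In case~(3),
we do not know whether $R_k(F)=k^{\Theta(k)}$ always holds, as it does for
the graphs of Proposition~\ref{prop:mon}.

\section{Capacity, chromatic number and duality}

R\"odl~\cite{Rod} proved that every graph of sufficiently large chromatic
number has a triangle-free subgraph of large chromatic number.
Steiner~\cite{SteLoc} showed that statements of this kind follow from
superexponential Ramsey bounds, and so obtained subgraphs without short odd
cycles. With Theorem~\ref{thm:main}, the same deduction identifies all the
finite families that can be avoided in a digraph.

\begin{theorem}
For a family $\F$ as in Theorem~\ref{thm:main}, the following are
equivalent.
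\begin{itemize}
\item[(1)] No member of $\F$ is balanced.
\item[(2)] The $\F$-free digraphs have unbounded chromatic number.
\item[(3)] The $\F$-free digraphs have unbounded Sperner capacity.
\item[(4)] For every integer $b\ge2$, every loopless digraph of
sufficiently large chromatic number has an $\F$-free subdigraph of
chromatic number greater than~$b$.
\end{itemize}
\end{theorem}

\begin{proof}
Each of (3) and (4) implies~(2). If (1) fails, then every $\F$-free digraph
maps to a dual of $\T(\F)$, which is finite and loopless. So (2)
implies~(1).

Assume (1), and let $b\ge2$. By Theorem~\ref{thm:main}, some $K_N$ has an
$\F$-free colouring with classes $G_1,\dots,G_k$, where $N>b^k$. The
disjoint union $G$ of these classes is $\F$-free, because the members
of~$\F$ are connected. Assign to each vertex of $K_N$ the word that lists
its copies in $G_1,\dots,G_k$. These words form a Sperner code for~$G$, so
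$\Sigma(G)>b$. This proves~(3).

A loopless digraph of chromatic number at least $N$ has a subdigraph $L$
with $\chi(L)=N$. Pull the colouring back along a homomorphism $L\to K_N$.
The resulting classes $L_j$ map to~$G_j$, so they are $\F$-free. Since
$b^k<\chi(L)\le\prod_j\chi(L_j)$, one of them has chromatic number greater
than~$b$. This proves~(4).
\end{proof}

The equivalence of (1) and (2) is classical: it follows from
Theorem~\ref{thm:dual} and the existence of graphs with large girth and
large chromatic number. The examples needed for (3) and~(4) are of a
different kind. They are allowed to have short cycles, and
Claim~\ref{cl:tree} shows that their small connected subdigraphs
nevertheless fold onto trees. We do not know whether digraphs of large
girth can have arbitrarily large Sperner capacity.

\begin{thebibliography}{99}

\bibitem{ABST}
N.~Alon, O.~Ben-Eliezer, C.~Shangguan and I.~Tamo.
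\newblock The hat guessing number of graphs.
\newblock {\em J. Combin. Theory Ser. B}, 144:119--149, 2020.

\bibitem{BFS}
D.~Brada\v{c}, J.~Fox and B.~Sudakov.
\newblock The growth rate of multicolor Ramsey numbers of 3-graphs.
\newblock {\em Res. Math. Sci.}, 11, 2024.

\bibitem{BHKL}
S.~Butler, M.~T. Hajiaghayi, R.~D. Kleinberg and T.~Leighton.
\newblock Hat guessing games.
\newblock {\em SIAM Rev.}, 51(2):399--413, 2009.

\bibitem{Chv}
V.~Chv\'atal.
\newblock Monochromatic paths in edge-colored graphs.
\newblock {\em J. Combin. Theory Ser. B}, 13:69--70, 1972.

\bibitem{Erd}
P.~Erd\H{o}s.
\newblock On extremal problems of graphs and generalized graphs.
\newblock {\em Israel J. Math.}, 2:183--190, 1964.

\bibitem{EMT}
P.~Erd\H{o}s, R.~J. McEliece and H.~Taylor.
\newblock Ramsey bounds for graph products.
\newblock {\em Pacific J. Math.}, 37:45--46, 1971.

\bibitem{GGKS}
A.~Galluccio, L.~Gargano, J.~K\"orner and G.~Simonyi.
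\newblock Different capacities of a digraph.
\newblock {\em Graphs Combin.}, 10:105--121, 1994.

\bibitem{GKV}
L.~Gargano, J.~K\"orner and U.~Vaccaro.
\newblock Sperner capacities.
\newblock {\em Graphs Combin.}, 9:31--46, 1993.

\bibitem{GyaLeh}
A.~Gy\'arf\'as and J.~Lehel.
\newblock A Ramsey-type problem in directed and bipartite graphs.
\newblock {\em Period. Math. Hungar.}, 3:299--304, 1973.

\bibitem{Kom}
P.~Kom\'arek.
\newblock {\em Good characterisations in the class of oriented graphs}.
\newblock PhD thesis, Czechoslovak Academy of Sciences, Prague, 1987.

\bibitem{Lov}
L.~Lov\'asz.
\newblock On the Shannon capacity of a graph.
\newblock {\em IEEE Trans. Inform. Theory}, 25(1):1--7, 1979.

\bibitem{NesTar}
J.~Ne\v{s}et\v{r}il and C.~Tardif.
\newblock Duality theorems for finite structures (characterising gaps and
good characterisations).
\newblock {\em J. Combin. Theory Ser. B}, 80(1):80--97, 2000.

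\bibitem{OpenAI}
OpenAI.
\newblock Manuscript proving a superexponential lower bound on the
multicolour Ramsey numbers of the triangle, 2026.
\newblock For an account, see \cite[Section~3]{SteLoc}.

\bibitem{Rod}
V.~R\"odl.
\newblock On the chromatic number of subgraphs of a given graph.
\newblock {\em Proc. Amer. Math. Soc.}, 64:370--371, 1977.

\bibitem{SteLoc}
R.~Steiner.
\newblock Locally bipartite subgraphs via multicolor Ramsey numbers.
\newblock arXiv:2608.02522, 2026.

\bibitem{SteOdd}
R.~Steiner.
\newblock Multicolor Ramsey numbers of odd cycles are superexponential.
\newblock arXiv:2608.02537, 2026.

\end{thebibliography}
\end{document}
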